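\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\cx{{\mathbb C}}
\newcommand\ints{{\mathbb Z}}
\newcommand\re{{\mathbb R}}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Real}{Re}

\newtheoremstyle{plainsl}{\topsep}{\topsep}{\slshape}{}{\normalfont\bfseries}{.}{ }{}
\swapnumbers
\theoremstyle{plainsl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Arc-Reversal Walks and Two Conjectures of Aaronson and Ambainis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum robot evaluates a Boolean function by moving on an $n$-vertex graph that stores the input. We determine its number of steps, up to a constant factor, in terms of flows in the graph, and show that an arc-reversal walk is always optimal. We then disprove two conjectures of Aaronson and Ambainis. Their three notions of locality are not asymptotically equivalent, although they differ by a factor of at most $O(\log n)$; and testing whether every row of a square grid has a marked vertex takes $n^{5/8+o(1)}$ steps, rather than $\Theta(n^{3/4})$.
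\end{abstract}

\section{Introduction}

Benioff \cite{Benioff} asked whether quantum search remains fast when the data are spread out in space. Aaronson and Ambainis \cite{AA} turned this into a model of computation: each vertex of a graph $X$ holds one bit, and a robot moves in superposition along the edges in order to evaluate a function $f$ of these bits. They proposed three definitions of a local step, which give three complexity measures $Q(f,X)$, $Q^Z(f,X)$ and $Q^H(f,X)$. Quantum walks have since supplied many algorithms for this model. Examples include the searches of the grid by Ambainis et al \cite{AKR} and Tulsi \cite{Tulsi}, and the searches of general graphs by Szegedy \cite{Szegedy} and Belovs \cite{Belovs}.

Lower bounds have been slower to appear. Without locality, the query complexity of every function is given by the adversary bound, as shown by Reichardt \cite{Reichardt}; see also Lee et al \cite{LMRSS}. With locality, attention has centered on search. Magniez et al \cite{MNRS} proved a lower bound for search by walks built from reflections. Recently, Li \cite{Li} used electrostatics to prove that every local algorithm needs $\Omega(\sqrt{n\log n})$ steps to search a square grid on $n$ vertices. This answers one of the three open problems in \cite{AA}. To our knowledge, the other two have remained open. In the first, Aaronson and Ambainis conjecture that $Q$, $Q^Z$ and $Q^H$ are asymptotically equivalent, and ask whether a step of the second or third kind can be approximated by $O(\log n)$ steps of the first kind. In the second, they consider the task of deciding whether every row of the grid contains a marked vertex. They give the bounds $\Omega(n^{1/2})$ and $O(n^{3/4})$, and conjecture that the upper one is correct.

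Here we settle both problems. Our starting point is Zhan's analysis \cite{Zhan} of state transfer in arc-reversal walks, where the walk is written as a product of two reflections, and its eigenvectors are lifted from functions on the vertices and edges. By designing the $1$-eigenspace of such a walk, we characterize $Q(f,X)$ for all $f$ and $X$ (Theorem \ref{Thm_char}). We show that $O(\log n)$ steps do suffice for the simulation, given extra workspace (Theorem \ref{Thm_sim}), and that the three measures agree up to a factor $O(\log n)$. On the other hand, the parity condition behind Zhan's examples yields total functions for which the ratio is $\Omega((\log n/\log\log n)^{1/4})$, so the first conjecture is false (Theorem \ref{Thm_sep}). The second is false as well: the complexity of the row problem lies between $\Omega(n^{5/8})$ and $O(n^{5/8}\log^{1/4}n)$ (Theorem \ref{Thm_rows}).

\section{Quantum Robots}

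We recall the model of \cite{AA}. Let $X=(V,E)$ be a connected graph with $n\ge2$ vertices, maximum degree $\Delta$, and a start vertex $s$. An \textsl{input} is a string $z\in\{0,1\}^V$, and $v$ is \textsl{marked} if $z_v=1$. Let $f$ be a non-constant Boolean function, defined on some or all inputs. Throughout, $x$ ranges over $f^{-1}(1)$ and $y$ over $f^{-1}(0)$.

The state of the robot lies in $\cx^V\otimes K$, where the \textsl{workspace} $K$ consists of any finite number of qubits. Let $\Pi_v$ be the projection onto $e_v\otimes K$. A matrix $H$ is \textsl{local} if $\Pi_uH\Pi_v=0$ whenever $u$ and $v$ are distinct and not adjacent. A unitary matrix $U$ is
\begin{enumerate}[(i)]
\item \textsl{C-local} if it is block diagonal with respect to a partition of the standard basis, each part of which lies over one vertex or over two adjacent vertices;
\item \textsl{Z-local} if it is local;
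\item \textsl{H-local} if $U=e^{iH}$ for a local Hermitian matrix $H$ with $\norm{H}\le\pi$.
\end{enumerate}
A C-local unitary is both Z-local and H-local.

The \textsl{oracle} $O_z$ flips the first qubit of the workspace when the robot is on a marked vertex. An algorithm with $T$ steps applies
\[W_z:=O_zU_T\cdots O_zU_1\]
to $e_s\otimes e_0$, where the unitaries $U_t$ do not depend on $z$. It then measures an output qubit, and must obtain $f(z)$ with probability at least $2/3$. The least possible $T$ is denoted by $Q(f,X)$, $Q^Z(f,X)$ or $Q^H(f,X)$, according as the steps are C-local, Z-local or H-local. Thus $Q^Z\le Q$ and $Q^H\le Q$. All constants in our asymptotic notation are absolute.

Since $O_z^2=I$, we may omit any oracle call at the cost of one more step. Unitaries on the workspace are C-local, even if they depend on the position, and so are inverses and controlled versions of C-local unitaries. If a register holds the name of a path of length at most $r$ that starts at the current position, then the robot can follow that path in $r$ C-local steps: the $j$-th step swaps the two ends of the $j$-th edge.

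\section{Eigenspaces of Arc-Reversal Walks}

Replace each edge of a graph by two opposite arcs. An \textsl{arc-reversal walk} \cite{Kendon} has transition matrix $U=RC$, where $R$ reverses the arcs, and the \textsl{coin} $C$ acts separately on the arcs leaving each vertex. We allow loops and parallel edges, and take $C$ to be a reflection. Hence
\[R=2P-I,\qquad C=2LL^*-I,\]
where $P$ is a projection and $L$ has orthonormal columns.

Building on work of Szegedy \cite{Szegedy} and Godsil, Zhan \cite{Zhan} describes the eigenspaces of such a product. We need two consequences, which we prove directly. The first detects the $1$-eigenspace; its second part is a form of the effective spectral gap lemma of \cite{LMRSS}.

\begin{lemma}\label{Lem_avg}
Let $\phi$ be a unit vector, and let $\phi_T=\frac1T\sum_{t=0}^{T-1}U^t\phi$.
\begin{enumerate}[(i)]
\item If $a\in\col(P)\cap\col(L)$ and $\ip{a}{\phi}=1$, then $\norm{\phi_T}\ge1/\norm{a}$.
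\item If $b\in\ker(L^*)$ and $Pb=\phi$, then $\norm{\phi_T}\le\norm{b}/T$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) we have $Ua=a$, so $\ip{a}{\phi_T}=1$. In (ii) we have $Ub=-Rb=b-2\phi$, so $2T\phi_T=b-U^Tb$.
\end{proof}

The second is the parity condition in Zhan's characterization of perfect state transfer \cite[Section 5]{Zhan}.

\begin{lemma}\label{Lem_parity}
Let $j$ and $k\ge1$ be integers. If $L^*RLg=\cos(j\pi/k)g$, then
\[U^kLg=(-1)^jLg.\]
\end{lemma}
\begin{proof}
As $CL=L$ and $U^{-1}=CR$,
\[(U+U^{-1})Lg=(I+C)RLg=2\cos(j\pi/k)Lg.\]
Since $U$ is unitary, $Lg$ lies in the sum of its $e^{\pm ij\pi/k}$-eigenspaces.
\end{proof}

\section{Local Matrices vs C-Local Unitaries}

Suppose we enlarge the workspace by an ancilla register. The \textsl{corner} of a matrix $W$ on the larger space is $(I\otimes e_0)^*W(I\otimes e_0)$. We will show that half of any local contraction is the corner of a short product of C-local unitaries. The proof uses the random partition of Calinescu et al \cite{CKR}, with the padding estimate of Mendel and Naor \cite{MN}. Set
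\[\ell:=\lceil\log_2n\rceil.\]

\begin{lemma}\label{Lem_corner}
If $H$ is local and $\norm{H}\le1$, then $H/2$ is the corner of a product of $4\ell+1$ C-local unitaries.
\end{lemma}
\begin{proof}
Let $B(u,r)$ be the ball of radius $r$ about $u$. Let $\omega$ consist of a radius $r\in\{1,3,\ldots,2\ell-1\}$ and an ordering of $V$, chosen uniformly at random. Define $c_\omega(v)$ to be the first vertex of $B(v,r)$, and call the fibers of $c_\omega$ \textsl{clusters}. Say $u$ is \textsl{padded} if all its neighbors lie in its cluster. This happens whenever the first vertex of $B(u,r+1)$ lies in $B(u,r-1)$. By the AM-GM inequality, the probability $t_u$ that $u$ is padded satisfies
\[t_u\ge\frac1\ell\sum_{j=1}^{\ell}\frac{|B(u,2j-2)|}{|B(u,2j)|}\ge n^{-1/\ell}\ge\frac12.\]
Therefore
\[H_\omega:=H\sum_{u\text{ padded}}\frac{1}{2t_u}\Pi_u\]
is a contraction with expectation $H/2$. Since $H$ is local, $H_\omega$ is block diagonal with respect to the clusters. Using one more qubit, write each block as the corner of a unitary.

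The robot now proceeds as follows. In one step, it prepares a uniform superposition over $\omega$, and copies its position $v$ into a label register. In $2\ell-1$ steps, it follows a fixed shortest path from $v$ to $c_\omega(v)$. There it applies the unitary of the cluster, with the label playing the role of the position. The label stays in the same cluster, so undoing the $2\ell-1$ moves brings the robot to the vertex named by the new label. In one last step, it erases the label and undoes the preparation of $\omega$. The corner of this product is the average of the matrices $H_\omega$.
\end{proof}

This answers the simulation question in \cite[Section 3.1]{AA}, provided that ancillas are allowed.

\begin{theorem}\label{Thm_sim}
Let $U$ be a unitary matrix, and let $0<\epsilon<1/2$.
\begin{enumerate}[(i)]
\item If $U$ is Z-local, then some product of $O(\log n)$ C-local unitaries maps $\alpha\otimes e_0$ to $U\alpha\otimes e_0$ for all unit vectors $\alpha$.
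\item If $U$ is H-local, then some product of $O(\log n\log(1/\epsilon))$ C-local unitaries does so with error at most $\epsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (i), we use oblivious amplitude amplification \cite{BCCKS}. Let $W$ be the product from Lemma \ref{Lem_corner} with corner $B=U/2$, and let $S=I\otimes(2e_0e_0^*-I)$. The corner of $-WSW^*SW$ is
\[3B-4BB^*B=U.\]
As this is unitary, the ancilla returns to $e_0$.

For (ii), write $U=e^{iH}$, and take $W$ with corner $H/(2\pi)$. Given any unitary $W$ with this corner, one can implement $e^{iH}$ with error $\epsilon$ by $O(\log(1/\epsilon))$ controlled applications of $W$ and $W^*$, interleaved with unitaries on ancillas \cite{LC,GSLW}.
\end{proof}

\section{A Characterization by Flows}

Fix an orientation of the edges of $X$. For $\theta:E\to\re$, the \textsl{divergence} $\partial\theta(v)$ is the sum of $\theta$ over the edges with tail $v$, minus its sum over the edges with head $v$. A \textsl{family} $\theta$ consists of one function $\theta_{xy}:E\to\re$ for each pair $(x,y)$. A \textsl{factorization} of $\theta$ is a choice of vectors $p_x(e)$ and $q_y(e)$ in a real inner product space, such that
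\[\theta_{xy}(e)=\ip{p_x(e)}{q_y(e)}.\]
There are finitely many vectors, so the space can always be taken to have finite dimension. Write $\norm{p_x}^2=\sum_e\norm{p_x(e)}^2$, and likewise for $q_y$. The \textsl{cost} of $\theta$ is
\[\gamma(\theta):=\inf\ \Bigl(\max_x\norm{p_x}\Bigr)\Bigl(\max_y\norm{q_y}\Bigr),\]
where the infimum is over all factorizations. By rescaling so that the two maxima agree, and taking direct sums, we see that $\gamma$ satisfies the triangle inequality. So it is a norm on the finite-dimensional space of families.

We call $\theta$ a \textsl{flow family for $f$} if
\begin{equation}\label{Eqn_flow}
\partial\theta_{xy}(v)=\delta_{vs}\qquad\text{whenever }x_v=y_v.
\end{equation}
That is, $\theta_{xy}$ is a unit flow from $s$ to the set of vertices where $x$ and $y$ differ. Let $\Phi(f,X)$ be the infimum of the costs of all flow families for $f$.

This parameter extends two known ones. On a star with center $s$ and the input on the leaves, it is the dual adversary bound of \cite{Reichardt,LMRSS}. For a search problem there is only one input $y$, the numbers $\norm{q_y(e)}^2$ act as conductances, and $\Phi$ is Belovs's electric network bound \cite{Belovs} for the best choice of conductances. In that case our lower bound is electrical in nature, as is the earlier one of Li \cite{Li}.

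We first turn algorithms into flows. As in the adversary method \cite{Ambainis,BY}, we follow the inner products between runs on different inputs, but we do so at each vertex separately. Say a unitary $W$ has \textsl{price} at most $\kappa$ if, for all vectors $\alpha_x$ and $\beta_y$ of length at most one, there is a family $\theta$ with $\gamma(\theta)\le\kappa$ and
\[\partial\theta_{xy}(v)=\Real\ip{\alpha_x}{(\Pi_v-W^*\Pi_vW)\beta_y}\qquad\text{for all }x,y,v.\]
By telescoping, the price of a product is at most the sum of the prices. In factorizations, we regard a complex space as a real one with inner product $\Real\ip{\cdot}{\cdot}$.

\begin{lemma}\label{Lem_price}
Let $\kappa=\min\{\sqrt\Delta,\,8\ell+2\}$. A C-local unitary has price at most $1$, a Z-local unitary has price at most $\kappa$, and an H-local unitary has price at most $\pi\kappa$.
\end{lemma}
\begin{proof}
Let $W$ be C-local, and put $D_v=\Pi_v-W^*\Pi_vW$. As a difference of two projections, $D_v$ has norm at most one. For an edge $e$ with tail $u$ and head $v$, let $P_e$ project onto the span of the parts that meet both $u$ and $v$. The projections $P_e$ are pairwise orthogonal, and commute with $W$ and with each $\Pi_w$. On the image of $P_e$ we have $D_v=-D_u$, and $D_w=0$ for all other $w$. On a part that lies over a single vertex, every $D_w$ vanishes. Hence
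\[p_x(e)=P_e\alpha_x,\qquad q_y(e)=D_uP_e\beta_y\]
gives a family with the required divergence and cost at most one.

Next let $H$ be any local matrix with $\norm{H}\le1$. We claim that
\begin{equation}\label{Eqn_comm}
\Real\ip{\alpha_x}{[\Pi_v,H]\beta_y}
\end{equation}
is the divergence of a family of cost at most $\kappa$. For an edge $e$ from $u$ to $v$, take
\[p_x(e)=(\Pi_u\alpha_x,\ \Pi_v\alpha_x),\qquad q_y(e)=(\Pi_uH\Pi_v\beta_y,\ -\Pi_vH\Pi_u\beta_y).\]
This family has divergence \eqref{Eqn_comm}. Also $\norm{p_x}^2\le\Delta$ and $\norm{q_y}^2\le\sum_v\norm{H\Pi_v\beta_y}^2\le1$. Alternatively, let $W$ be the product in Lemma \ref{Lem_corner}, which has price at most $4\ell+1$. Then \eqref{Eqn_comm} equals
\[-2\Real\ip{W^*(\alpha_x\otimes e_0)}{(\Pi_v-W^*\Pi_vW)(\beta_y\otimes e_0)},\]
which gives cost at most $8\ell+2$. This proves the claim.

The last two statements follow by applying the claim to $U$ and to $iH/\pi$ in the identities
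\begin{align*}
\Pi_v-U^*\Pi_vU&=-U^*[\Pi_v,U],\\
\Pi_v-e^{-iH}\Pi_ve^{iH}&=-\int_0^1e^{-itH}[\Pi_v,iH]e^{itH}\,dt.
\end{align*}
In the second case the families constructed above depend continuously on $t$, and we integrate them.
\end{proof}

\begin{lemma}\label{Lem_lower}
If $f$ has an algorithm with $T$ steps, each of price at most $\kappa$, then $\Phi(f,X)\le6\kappa T$.
\end{lemma}
\begin{proof}
Take vectors $\alpha_x$ and $\beta_y$ of length at most one. Run the algorithm from $\alpha_x$ on input $x$, and from $\beta_y$ on input $y$. If $x_v=y_v$, then $O_x^*\Pi_vO_y=\Pi_v$, so the oracle calls do not change the inner product of the two states at $v$. Adding the families for the $T$ steps, we get a family of cost at most $\kappa T$ whose divergence is
\[\Real\ip{\alpha_x}{\Pi_v\beta_y}-\Real\ip{W_x\alpha_x}{\Pi_vW_y\beta_y}\qquad\text{whenever }x_v=y_v.\]

Let $\phi=e_s\otimes e_0$, let $A$ be the projection onto output $1$, and let $\tau_z=\norm{AW_z\phi}^2$. We make two choices of $(\alpha_x,\beta_y)$, namely
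\[(W_x^*AW_x\phi,\ \phi)\qquad\text{and}\qquad(\phi,\ W_y^*AW_y\phi).\]
The first terms of the two divergences are $\tau_x\delta_{vs}$ and $\tau_y\delta_{vs}$. The second terms are equal, as $A$ commutes with $\Pi_v$. So the difference of the two families has cost at most $2\kappa T$, and has divergence $(\tau_x-\tau_y)\delta_{vs}$ whenever $x_v=y_v$.

It remains to divide by $\tau_x-\tau_y$. We have
\[\frac{1}{\tau_x-\tau_y}=\int_0^\infty e^{-t(\tau_x-1/2)}\,e^{-t(1/2-\tau_y)}\,dt.\]
Since $\tau_x\ge2/3$ and $\tau_y\le1/3$, both factors have norm at most $\sqrt3$ in $L^2(0,\infty)$. Tensoring $p_x(e)$ with the first and $q_y(e)$ with the second yields a flow family of cost at most $6\kappa T$.
\end{proof}

Conversely, a flow family determines an arc-reversal walk. We lift $p_x$ and $q_y$ to the two eigenspaces of $R$; Equation \eqref{Eqn_flow} then becomes an orthogonality relation at each vertex, which tells us what the coin should be. Related walks appear in \cite{Reichardt,Belovs,JZ}.

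\begin{lemma}\label{Lem_upper}
There is an arc-reversal walk, whose coin at $v$ depends only on $z_v$, that evaluates $f$ in $O(1+\Phi(f,X))$ C-local steps.
\end{lemma}
\begin{proof}
Choose a flow family with a factorization in $\re^m$ such that $\norm{p_x}\le1/2$ and $\norm{q_y}\le2\Phi(f,X)+1$. The walk acts on the $\cx^m$-valued functions on the arcs, together with one more basis vector $\phi$, which is a loop at $s$ fixed by $R$. Each arc is located at its initial vertex.

Let $a_x$ take the value $p_x(e)$ on both arcs of each edge $e$. Let $b_y$ take the value $-q_y(e)$ on the arc that follows the orientation of $e$, and $q_y(e)$ on the opposite arc. Give both vectors the coefficient $1$ on $\phi$. Then
\[Pa_x=a_x,\quad Pb_y=\phi,\quad\norm{a_x}^2\le\frac32,\quad\norm{b_y}^2=1+2\norm{q_y}^2,\]
and
\begin{equation}\label{Eqn_orth}
\ip{\Pi_va_x}{\Pi_vb_y}=\delta_{vs}-\partial\theta_{xy}(v)=0\qquad\text{whenever }x_v=y_v.
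\end{equation}

On input $z$, let the coin at $v$ be the reflection about
\[\mathrm{span}\{\Pi_va_x:\ x\in f^{-1}(1),\ x_v=z_v\}.\]
The coin takes two oracle calls and a unitary on the workspace, and $R$ is C-local. If $z=x$, then $a_x\in\col(L)$. If $z=y$, then $b_y\in\ker(L^*)$ by \eqref{Eqn_orth}.

Let $T=\lceil\sqrt3\max_y\norm{b_y}\rceil$. The robot puts a clock in the uniform superposition over $t=0,\ldots,T-1$, and applies $U^t$ to $\phi$, controlled by the clock. It outputs $1$ if the clock is then found in the uniform superposition. This happens with probability $\norm{\phi_T}^2$, which by Lemma \ref{Lem_avg} is at least $2/3$ for $x$ and at most $1/3$ for $y$.
\end{proof}

As $f$ is not constant, every algorithm takes at least one step. The last three lemmas therefore give our characterization.

\begin{theorem}\label{Thm_char}
For every connected graph $X$ and every non-constant function $f$,
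\[Q(f,X)=\Theta(1+\Phi(f,X)).\]
Moreover,
\[Q(f,X)=O\bigl(\min\{\sqrt\Delta,\log n\}\bigr)\cdot\min\{Q^Z(f,X),Q^H(f,X)\}.\]
\end{theorem}

In particular, the three measures are equivalent on graphs of bounded degree. To bound $\Phi$ from below, we use the following analogue of Ambainis's theorem \cite{Ambainis}. A \textsl{cut for $(x,y)$} is the edge boundary of a set of vertices that contains $s$ and on which $x$ and $y$ agree.

\begin{corollary}\label{Cor_rel}
Let $\mathcal R$ be a non-empty set of pairs $(x,y)$. For each pair in $\mathcal R$, let $E_{xy}$ be a union of $\rho$ pairwise disjoint cuts for $(x,y)$. Suppose that
\begin{enumerate}[(i)]
\item each $x$ that occurs in $\mathcal R$ has at least $\mu$ partners, and each $y$ that occurs has at least $\mu'$;
\item for each edge $e$, every $x$ has at most $\lambda$ partners with $e\in E_{xy}$, and every $y$ has at most $\lambda'$.
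\end{enumerate}
Then
\[6\,Q(f,X)\ge\Phi(f,X)\ge\rho\sqrt{\frac{\mu\mu'}{\lambda\lambda'}}.\]
\end{corollary}
\begin{proof}
The first inequality comes from Lemmas \ref{Lem_price} and \ref{Lem_lower}. For the second, take any factorization of a flow family. By \eqref{Eqn_flow}, the net flow of $\theta_{xy}$ across each cut for $(x,y)$ is one. So, by Cauchy-Schwarz,
\begin{align*}
\rho|\mathcal R|&\le\sum_{(x,y)\in\mathcal R}\ \sum_{e\in E_{xy}}\norm{p_x(e)}\,\norm{q_y(e)}\\
&\le\Bigl(\lambda\frac{|\mathcal R|}{\mu}\max_x\norm{p_x}^2\Bigr)^{1/2}\Bigl(\lambda'\frac{|\mathcal R|}{\mu'}\max_y\norm{q_y}^2\Bigr)^{1/2}.\qedhere
\end{align*}
\end{proof}

\section{An Infinite Family of Counterexamples}

If we join all pairs of vertices at distance at most $k$ in a graph, then $k$ steps of a walk on that graph become a single Z-local step. Lemma \ref{Lem_parity} lets us arrange that this step is exactly the reflection needed in Grover's algorithm.

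Fix an integer $m\ge4$, and let $d=m^2$. Let $Y$ be the Cayley graph on $\ints_d^d$ in which two distinct vertices are adjacent if they differ in at most $3m$ coordinates. A \textsl{slice} is a set $\{v:v_k=c\}$ with $c\ne0$. An input on $Y$ is \textsl{legal} if its set of marked vertices is empty or is a slice.

\begin{lemma}\label{Lem_slice}
A robot that starts and ends at $0$ can decide without error whether a legal input on $Y$ is non-zero, using $O(m)$ Z-local steps. The same holds for H-local steps.
\end{lemma}
\begin{proof}
We use an arc-reversal walk on the Hamming graph with loops. At each vertex $v$ there is a loop labeled $\circ$, and for $1\le k\le d$ and $c\in\ints_d$ there is an arc to $v+ce_k$ labeled $(k,c)$. The matrix $R$ fixes $(v,\circ)$, and sends $(v,(k,c))$ to $(v+ce_k,(k,-c))$. Set
\[b:=d\Bigl(1-\cos\frac{\pi}{3m}\Bigr)\le\frac{\pi^2}{18}<1,\qquad w:=\sqrt{1-b}\,e_\circ+\frac{\sqrt b}{d}\sum_{k,c}e_{(k,c)}.\]
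Let $L=I\otimes w$ and $U=R(2LL^*-I)$. For a function $g$ on the vertices,
\[(L^*RLg)(v)=(1-b)g(v)+\frac{b}{d^2}\sum_{k,c}g(v+ce_k).\]
Let $G_k$ be the space of functions that depend only on the $k$-th coordinate. The constant functions have eigenvalue $1$, while the functions in $G_k$ with sum zero have eigenvalue
\[1-\frac bd=\cos\frac{\pi}{3m}.\]
Let $g_0$ be the positive constant function of unit length. By Lemma \ref{Lem_parity}, $U^{3m}$ acts on each space $LG_k$ as the reflection about $Lg_0$. Each application of $U$ changes at most one coordinate, so $U^{3m}$ is local on $Y$.

We now apply exact amplitude amplification \cite{BHMT}. Let $\vartheta=\pi/(4m+2)$. Since $m\sin\vartheta<1$, we may add a qubit in a state $\eta$ with $\ip{e_1}{\eta}=m\sin\vartheta$. The matrix
\[Z:=U^{3m}\otimes\eta\eta^*-I\otimes(I-\eta\eta^*)\]
is a Z-local unitary, and it acts on $LG_k\otimes\cx^2$ as the reflection about $\psi:=Lg_0\otimes\eta$. The H-local unitary
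\[\exp\Bigl(\frac{i\pi}{4}(2I-Z-Z^*)\Bigr)\]
has the same action on this space, and can be used in place of $Z$.

Let $S$ negate the basis states whose vertex is marked and whose added qubit is $1$. If a slice $\{v:v_k=c\}$ is marked, then $S$ preserves $LG_k\otimes\cx^2$, and the component of $\psi$ that it negates has length $\sin\vartheta$. Thus $ZS$ rotates the plane spanned by $\psi$ and $S\psi$ through $2\vartheta$. As $(2m+1)\vartheta=\pi/2$, the state $(ZS)^m\psi$ is supported on marked vertices. One more oracle call then distinguishes this case from the zero input.

Finally, $Y$ has diameter $\lceil m/3\rceil$. So the robot can prepare $\psi$ in $O(m)$ steps, by walking to a label held in uniform superposition and then erasing the label. At the end it records its position and walks back to $0$.
\end{proof}

To obtain a total function, we take so many copies of $Y$ that testing legality becomes cheap. Let $X_m$ consist of $M:=2d^{d+4}$ copies of $Y$, with their zero vertices identified to form $s$. Let $f_m(z)=1$ if $z$ is legal on every copy and non-zero on more than half of them, and let $f_m(z)=0$ otherwise.

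\begin{theorem}\label{Thm_sep}
Both $Q^Z(f_m,X_m)$ and $Q^H(f_m,X_m)$ are $O(Mm)$, whereas $Q(f_m,X_m)=\Omega(Mm^{3/2})$. If $n$ is the number of vertices of $X_m$, then
\[\frac{Q(f_m,X_m)}{\max\{Q^Z(f_m,X_m),Q^H(f_m,X_m)\}}=\Omega\left(\Bigl(\frac{\log n}{\log\log n}\Bigr)^{1/4}\right).\]
\end{theorem}
\begin{proof}
Call the vertices $ce_k$ with $c\ne0$ \textsl{axis vertices}. Each slice contains exactly one of them, and each of them lies in exactly one slice. Call a vertex $v$ of a copy \textsl{bad} if that copy has two or more marked axis vertices, or else if $z$ disagrees at $v$ with the unique legal input that matches $z$ on the axis vertices. Then $z$ is legal on all copies if and only if there is no bad vertex.

The robot can test a given vertex reversibly in $O(d^2)$ steps, starting and ending at $s$. Quantum search \cite{BHMT} therefore finds a bad vertex with probability at least $2/3$, if one exists, in
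\[O\bigl(d^2\sqrt{Md^d}\bigr)=O(M)\]
steps. If it finds one, the robot outputs $0$. Otherwise it applies Lemma \ref{Lem_slice} to each copy in turn, with fresh workspace, and outputs $1$ if more than half of them are non-zero. This proves the upper bounds.

For the lower bound, let $y$ be legal on all copies and non-zero on exactly $M/2$ of them. Pair it with each $x$ obtained by marking a slice in one of the other copies, and let $E_{xy}$ be the edge boundary of that slice. In Corollary \ref{Cor_rel} we have
\[\rho=1,\qquad\mu=\frac M2+1,\qquad\mu'=\frac M2\,d(d-1).\]
Every edge belongs to one copy, so we may take $\lambda=1$. Its ends differ in at most $3m$ coordinates, so it lies on the boundary of at most $6m$ slices, and we may take $\lambda'=6m$. Hence
\[6\,Q(f_m,X_m)\ge\frac M2\sqrt{\frac{d(d-1)}{6m}}=\Omega(Mm^{3/2}).\]
The last statement holds because $\log n=\Theta(m^2\log m)$.
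\end{proof}

\section{Rows of a Grid}

Let $X$ be the $N\times N$ grid, with $n=N^2$ and any start vertex. Let $f(z)=1$ if and only if every row contains a marked vertex. Searching for an empty row, and scanning each row in $O(N)$ steps, gives the bound $O(n^{3/4})$ that is conjectured to be optimal in \cite[Section 8]{AA}. We will do better by scanning a strip of about $\sqrt N$ rows in nearly the time needed for one row.

The following vectors allow us to divide a unit of flow evenly among the rows in which two inputs differ. The idea of integrating product vectors over a parameter is taken from Belovs \cite{BelovsJuntas}.

\begin{lemma}\label{Lem_split}
Let $I$ be a finite set. There are vectors $\psi(A)$ for $A\subseteq I$, and $\chi_a(A)$ for $a\in A$, all of squared length $\pi/2$, such that
\begin{enumerate}[(i)]
\item for fixed $A$, the vectors $\chi_a(A)$ are pairwise orthogonal;
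\item $\ip{\chi_a(A)}{\psi(B)}$ is $0$ if $a\in B$, and is $1/|A\triangle B|$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
We work with square-integrable functions of $t\in[0,\pi/2]$ taking values in $(\re^2)^{\otimes I}$. Let $\psi(A)$ have the factor $(1,0)$ at each element of $A$, and $(\cos t,\sin t)$ at the other elements of $I$. Obtain $\chi_a(A)$ from $\psi(A)$ by replacing the factor at $a$ with $(0,1)$. The lengths and the orthogonality relations are immediate. If $a\notin B$, the inner product in (ii) is
\[\int_0^{\pi/2}\sin t\,(\cos t)^{|A\triangle B|-1}\,dt=\frac1{|A\triangle B|}.\qedhere\]
\end{proof}

We also use the fact that any two vertices of the $h\times h$ grid have effective resistance $O(\log h)$; see \cite[Chapter 2]{LP}. That is, they are joined within this grid by a unit flow $\eta$ with $\sum_e\eta(e)^2=O(\log h)$.

\begin{theorem}\label{Thm_rows}
For the row problem, each of $Q(f,X)$, $Q^Z(f,X)$ and $Q^H(f,X)$ is $\Omega(n^{5/8})$ and $O(n^{5/8}\log^{1/4}n)$.
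\end{theorem}
\begin{proof}
Since $\Delta\le4$, by Theorem \ref{Thm_char} it suffices to bound $\Phi(f,X)$. We may assume that $N$ is large.

For the lower bound, let $k=\lfloor\sqrt{N/6}\rfloor$. Choose $2k$ columns, spaced $k$ apart and at distance at least $k$ from $s$; they fit in the left or the right third of the grid. Choose $k$ \textsl{bands} of $k$ consecutive rows, separated by gaps of $k$ rows. Mark all vertices outside the bands. Let $x$ have exactly one mark in each row of each band, where the marks of a band lie in distinct chosen columns. Pair $x$ with each $y$ obtained by deleting one of these marks. Then $\mu=k^2$ and $\mu'=k+1$.

If $x$ and $y$ differ at $v$, let $E_{xy}$ be the union of the boundaries of the balls about $v$ with radii $0,\ldots,\rho-1$, where $\rho=\lfloor k/2\rfloor$. For fixed $x$, or for fixed $y$, the possible vertices $v$ are at distance at least $k$ from each other, so the sets $E_{xy}$ are disjoint. Corollary \ref{Cor_rel}, with $\lambda=\lambda'=1$, gives
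\[\Phi(f,X)\ge\lfloor k/2\rfloor\,k\sqrt{k+1}=\Omega(N^{5/4}).\]

For the upper bound, let $2\le h\le N$ and $J=\lceil N/h\rceil$. Cover the rows by $J$ \textsl{strips} of $h$ consecutive rows. Cover each strip $S$, from left to right, by boxes $(S,1),\ldots,(S,J)$ of size $h\times h$. Overlaps are allowed. Let $c_{S,j}$ be the top left corner of box $(S,j)$, and let $c_{S,0}=s$. Let $\xi_{S,j}$ be the unit flow along a shortest path from $c_{S,j-1}$ to $c_{S,j}$. For each strip, these paths have total length at most $3N$.

For an input $z$, let $A_{S,j}(z)$ be the set of rows that have a mark in box $(S,j)$ but in no earlier box of $S$. Then
\begin{equation}\label{Eqn_few}
\sum_j|A_{S,j}(z)|\le h.
\end{equation}
For each $a\in A_{S,j}(z)$, choose a unit flow $\eta^{z}_{S,a}$ inside the box, from $c_{S,j}$ to a mark of $z$ in row $a$, whose squares sum to $O(\log h)$.

For each $y$, fix a strip $S(y)$ that contains an empty row. Given $x$ and $y$, put $S=S(y)$. Since $x$ has no empty row, there is a least $i$ for which the sets $A:=A_{S,i}(x)$ and $B:=A_{S,i}(y)$ differ. Define
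\begin{equation}\label{Eqn_three}
\theta_{xy}:=\sum_{j\le i}\xi_{S,j}+\frac1{|A\triangle B|}\sum_{a\in A\setminus B}\eta^x_{S,a}+\frac1{|A\triangle B|}\sum_{a\in B\setminus A}\eta^y_{S,a}.
\end{equation}
If $a\in A\setminus B$, then by the choice of $i$, the row $a$ lies in none of $A_{S,1}(y),\ldots,A_{S,i}(y)$. So $y$ has no mark in row $a$ of box $(S,i)$, and $\eta^x_{S,a}$ ends at a vertex where $x$ and $y$ differ. The same argument applies to $B\setminus A$. Therefore $\theta$ is a flow family for $f$.

We factor the three terms of \eqref{Eqn_three} separately. In each case, $p_x(e)$ and $q_y(e)$ are direct sums with one component for each box $(S,j)$, and the component of $q_y(e)$ is zero unless $S=S(y)$. For a fixed box, let $\sigma(z)$ be the standard basis vector indexed by the list $A_{S,1}(z),\ldots,A_{S,j-1}(z)$. When $S=S(y)$, the inner product $\ip{\sigma(x)}{\sigma(y)}$ is $1$ for $j\le i$, and $0$ for $j>i$.

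For the first term, use the components
\[\xi_{S,j}(e)\,\sigma(x)\qquad\text{and}\qquad|\xi_{S,j}(e)|\,\sigma(y).\]
Then $\norm{p_x}^2\le3NJ$ and $\norm{q_y}^2\le3N$.

For the second term, the components are zero unless $e$ lies in the box, in which case they are
\[\sigma(x)\otimes\sum_{a\in A_{S,j}(x)}\eta^x_{S,a}(e)\,\chi_a(A_{S,j}(x))\qquad\text{and}\qquad\sigma(y)\otimes\psi(A_{S,j}(y)).\]
By Lemma \ref{Lem_split}(ii), the boxes with $j<i$ contribute zero, and the box with $j=i$ contributes the required sum. By Lemma \ref{Lem_split}(i) and \eqref{Eqn_few},
\[\norm{p_x}^2=O(Jh\log h),\qquad\norm{q_y}^2=O(Jh^2).\]

For the third term, the components on the edges of the box are
\[\sigma(x)\otimes\psi(A_{S,j}(x))\qquad\text{and}\qquad\sigma(y)\otimes\sum_{a\in A_{S,j}(y)}\eta^y_{S,a}(e)\,\chi_a(A_{S,j}(y)).\]
Now $\norm{p_x}^2=O(J^2h^2)$ and $\norm{q_y}^2=O(h\log h)$.

Since $Jh\le2N$, adding the three costs gives
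\[\Phi(f,X)=O\Bigl(N\sqrt{N/h}+N\sqrt{h\log h}\Bigr).\]
With $h=\lceil\sqrt{N/\log N}\rceil$, this is $O(N^{5/4}\log^{1/4}N)$.
\end{proof}

\section{Open Problems}

We have shown that arc-reversal walks are optimal among C-local algorithms, and have disproved two conjectures from \cite{AA}. In both applications our upper and lower bounds still differ by a power of $\log n$, and we end with some questions about these gaps.

By Theorems \ref{Thm_char} and \ref{Thm_sep}, the worst ratio of $Q$ to $Q^Z$ or $Q^H$ grows at least as $(\log n)^{1/4-o(1)}$, and at most as $\log n$.
\begin{enumerate}[(i)]
\item What is its true order of growth? Is the ratio bounded when $f$ is the OR of all the bits?
\end{enumerate}

The algorithm in Lemma \ref{Lem_slice} works equally well with Z-local and H-local steps, so our examples do not distinguish between these two notions.
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
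\item Are $Q^Z$ and $Q^H$ asymptotically equivalent?
\end{enumerate}

The logarithm in Theorem \ref{Thm_rows} comes from the resistance of a box. For search on the grid, Li \cite{Li} showed that a logarithmic loss cannot be avoided.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item Can the row problem be solved in $O(n^{5/8})$ steps?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AA}
Scott Aaronson and Andris Ambainis, \emph{Quantum search of spatial regions}, Theory of Computing \textbf{1} (2005), 47--79.

\bibitem{Ambainis}
Andris Ambainis, \emph{Quantum lower bounds by quantum arguments}, Journal of Computer and System Sciences \textbf{64} (2002), 750--767.

\bibitem{AKR}
Andris Ambainis, Julia Kempe, and Alexander Rivosh, \emph{Coins make quantum walks faster}, Proceedings of SODA (2005), 1099--1108.

\bibitem{Belovs}
Aleksandrs Belovs, \emph{Quantum walks and electric networks}, arXiv:1302.3143 (2013).

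\bibitem{BelovsJuntas}
Aleksandrs Belovs, \emph{Quantum algorithms for learning symmetric juntas via the adversary bound}, Computational Complexity \textbf{24} (2015), 255--293.

\bibitem{BY}
Aleksandrs Belovs and Duyal Yolcu, \emph{One-way ticket to Las Vegas and the quantum adversary}, arXiv:2301.02003 (2023).

\bibitem{Benioff}
Paul Benioff, \emph{Space searches with a quantum robot}, Contemporary Mathematics \textbf{305} (2002), 1--12.

\bibitem{BCCKS}
Dominic Berry, Andrew Childs, Richard Cleve, Robin Kothari, and Rolando Somma, \emph{Exponential improvement in precision for simulating sparse Hamiltonians}, Proceedings of STOC (2014), 283--292.

\bibitem{BHMT}
Gilles Brassard, Peter H{\o}yer, Michele Mosca, and Alain Tapp, \emph{Quantum amplitude amplification and estimation}, Contemporary Mathematics \textbf{305} (2002), 53--74.

\bibitem{CKR}
Gruia Calinescu, Howard Karloff, and Yuval Rabani, \emph{Approximation algorithms for the 0-extension problem}, SIAM Journal on Computing \textbf{34} (2005), 358--372.

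\bibitem{GSLW}
Andr\'as Gily\'en, Yuan Su, Guang Hao Low, and Nathan Wiebe, \emph{Quantum singular value transformation and beyond: exponential improvements for quantum matrix arithmetics}, Proceedings of STOC (2019), 193--204.

\bibitem{JZ}
Stacey Jeffery and Sebastian Zur, \emph{Multidimensional quantum walks}, Proceedings of STOC (2023).

\bibitem{Kendon}
Viv Kendon, \emph{Quantum walks on general graphs}, International Journal of Quantum Information \textbf{4} (2006), 791--805.

\bibitem{LMRSS}
Troy Lee, Rajat Mittal, Ben Reichardt, Robert \v{S}palek, and Mario Szegedy, \emph{Quantum query complexity of state conversion}, Proceedings of FOCS (2011), 344--353.

\bibitem{Li}
Weikang Li, \emph{Electrostatic limits on quantum spatial search}, arXiv:2610.23560 (2026).

\bibitem{LC}
Guang Hao Low and Isaac Chuang, \emph{Hamiltonian simulation by qubitization}, Quantum \textbf{3} (2019), 163.

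\bibitem{LP}
Russell Lyons and Yuval Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{MNRS}
Fr\'ed\'eric Magniez, Ashwin Nayak, Peter Richter, and Miklos Santha, \emph{On the hitting times of quantum versus random walks}, Algorithmica \textbf{63} (2012), 91--116.

\bibitem{MN}
Manor Mendel and Assaf Naor, \emph{Ramsey partitions and proximity data structures}, Journal of the European Mathematical Society \textbf{9} (2007), 253--275.

\bibitem{Reichardt}
Ben Reichardt, \emph{Reflections for quantum query algorithms}, Proceedings of SODA (2011), 560--569.

\bibitem{Szegedy}
Mario Szegedy, \emph{Quantum speed-up of Markov chain based algorithms}, Proceedings of FOCS (2004), 32--41.

\bibitem{Tulsi}
Avatar Tulsi, \emph{Faster quantum-walk algorithm for the two-dimensional spatial search}, Physical Review A \textbf{78} (2008), 012310.

\bibitem{Zhan}
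Hanmeng Zhan, \emph{An infinite family of circulant graphs with perfect state transfer in discrete quantum walks}, Quantum Information Processing \textbf{18} (2019), 369.

\end{thebibliography}
\end{document}
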